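# Feedback Capacity and Dispersion of Gaussian Channels with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian channels with memory and noiseless feedback. For channels of finite order, with any number of inputs and outputs and with intersymbol interference, we show that one convex program determines both the capacity $C$ and the dispersion $V$. The largest code of length $n$ and error probability $\varepsilon$ has logarithmic size $nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)$. In particular, the strong converse holds, and the detectability condition in the capacity formula of Sabag, Kostina and Hassibi is not needed. Both terms are attained by Schalkwijk–Kailath codes built from the unique optimizer. For stationary noise of arbitrary order, we prove the strong converse and approximate the capacity by such programs with an explicit error bound. We also find the dispersion for every positive, twice continuously differentiable scalar spectrum, and show that the optimal input may then need a feedback-independent component.

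**Keywords:** Gaussian channel, feedback, capacity, dispersion, strong converse, convex optimization.

## I. Introduction

### A. Background and Previous Work

A message $W$, uniform on $\{1,\dots,\mathcal M\}$, is to be sent through $n$ uses of the channel $y_k=x_k+z_k$, where $z$ is colored Gaussian noise. The outputs are fed back without noise, so $x_k$ is a function of $(W,y^{k-1})$. We require

$$\sum_{k=1}^n|x_k|^2\le nP \tag{1}$$

for every message and every output sequence. Let $\mathcal M^*(n,\varepsilon)$ be the largest size of a code with average error probability at most $\varepsilon$. The *strong converse* holds if $n^{-1}\log\mathcal M^*(n,\varepsilon)$ tends to the capacity $C(P)$ for every $\varepsilon\in(0,1)$. The channel has *dispersion* $V$ if, for every such $\varepsilon$,

$$\log\mathcal M^*(n,\varepsilon)=nC(P)+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n). \tag{2}$$

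Cover and Pombra [1] expressed the capacity as a limit of $n$-letter problems. For stationary scalar noise with spectral density $S_z$, Kim [2, Thm. 3.2] reduced the limit to

$$C(P)=\sup\ \frac12\int\log\frac{S_v+|1+\mathbf B|^2S_z}{S_z}\quad\text{s.t.}\quad\int(S_v+|\mathbf B|^2S_z)\le P, \tag{3}$$

where $S_v\ge0$ and $\mathbf B$ is strictly causal. These works impose (1) in expectation, which gives the same capacity.

For scalar noise of finite order, Gattami [3, Thm. 4] turned the problem into a semidefinite program. Sabag, Kostina and Hassibi [4] corrected a step of his argument and treated vector channels. Rawat and Elia [5] allowed intersymbol interference. The most general formula is [6, Thm. 1], which covers linear state-space channels. It requires a detectability condition on the optimizer, which [6] proves for scalar models and conjectures to be redundant in general.

Kim also argued that one may take $S_v=0$ at a maximizer of (3), so that a Schalkwijk–Kailath (SK) code [7] is optimal. Derpich and Østergaard [8] found a gap in the proof. Fay and Sabag [9] closed it for rational scalar spectra. Su, Xu and Han [10] showed that setting $S_v=0$ never changes the supremum, and that (3) has at most one maximizer for nonwhite noise. The SK codes of [2], [4], [9] are for scalar channels.

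All these results concern the first-order term at vanishing error. With feedback, (2) is known for white noise, on one channel [11] or on parallel channels [12]. Without feedback it is known for colored noise [13]. We know of no earlier strong converse or dispersion result for colored noise with feedback.

### B. Contributions

We first prove (2) for linear Gaussian channels of finite order. The capacity is the value of a determinant maximization program, with no condition on its optimizer, and

$$V=2C'(P)^2\int\operatorname{tr}S_x^2,$$

where $S_x$ is an input spectrum constructed from the optimizer. This sharpens the formulas of [3]–[6] and shows that the condition in [6] is redundant. The condition itself can fail (Section VI).

We construct an SK code that achieves capacity on vector channels. Suitably concatenated and truncated, it also attains the second term of (2).

For stationary noise of arbitrary order, we prove the strong converse and give an explicit approximation bound. For smooth scalar spectra we prove (2) with $V=2C'(P)^2\int(S_x^2+2S_vS_z)$. We exhibit a smooth spectrum whose maximizer has $S_v\neq0$, so the component removal of [2, Cor. 4.4] fails outside the rational class.

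Several tools are borrowed. The link between an SK rate and a determinant is due to Elia [14]. The orthogonal completion is in the spirit of Glover's all-pass dilation [15], and the start-up phase follows [9]. Truncation of SK codes goes back to Wyner [16]. The determinant-doubling schedule is from [17], and the converse starts from the bound of Verdú and Han [18].

### C. Paper Outline

Section II collects known facts. Section III studies the convex program, and Section IV gives the code and the main theorem. Section V treats noise of arbitrary order, and Section VI contains examples. The proofs are in the Appendix.

## II. Preliminaries

### A. Notation

Logarithms are natural, $\int$ is the average over the unit circle, and $\Phi$ is the standard normal distribution function. We write $\|\cdot\|$ for the Frobenius, $\ell^2$ or $L^2$ norm. A function $\sum_lc_l\mathbf z^{-l}$ is *causal* if $c_l=0$ for $l<0$, and *strictly causal* if also $c_0=0$. A matrix is *stable* if its spectral radius is less than one. The symbols $O_P$ and $o_P$ denote orders in probability.

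### B. System Theory

**Proposition 1** ([19]). *Every proper rational matrix has a minimal realization $J+D(\mathbf zI-A)^{-1}B$, unique up to similarity. Let $m$ be its order. Every state can be reached in $m$ steps, and $\ker D$ contains no nonzero $A$-invariant subspace. The eigenvalues of $A+BX$ and of $A-KD$ can be placed freely by the choice of $X$ and $K$.*

### C. Gaussian Quadratic Forms

Let $T_n(f)$ be the (block) Toeplitz matrix of order $n$ with symbol $f$. We use the following standard facts; see [20], [21].

**Proposition 2.** *(i) Let $g$ be a standard Gaussian vector of dimension $O(n)$, and let $Q_n$ be symmetric with bounded operator norm. Then $g^\top Q_ng$ has variance $2\|Q_n\|^2$. For each $\delta>0$, it deviates from its mean by $\delta n$ with exponentially small probability. It is asymptotically normal if $\|Q_n\|^2/n$ has a positive limit.*

*(ii) For bounded symbols, $n^{-1}\operatorname{tr}(T_n(f_1)\cdots T_n(f_r))\to\int\operatorname{tr}(f_1\cdots f_r)$. If $f$ is positive and scalar, with $f$ and $1/f$ bounded, then $\|T_n(f)^{-1}-T_n(1/f)\|^2=o(n)$ and $\log\det T_n(f)\ge n\int\log f$.*

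## III. The Capacity Program for Channels of Finite Order

**Problem 1.** Find the asymptotics of $\mathcal M^*(n,\varepsilon)$ for the channel

$$s_{k+1}=Fs_k+Ex_k+Gu_k,\qquad y_k=Hs_k+Jx_k+u_k, \tag{4}$$

where $x_k\in\mathbb R^q$, $y_k\in\mathbb R^p$, and the $u_k$ are i.i.d. $\mathcal N(0,I)$. We allow two cases:

- (a) $s_1=0$, and the matrices are arbitrary.
- (b) $s_1$ is an unknown centered Gaussian vector independent of $(W,u)$, and $F-GH$ has spectral radius at most one.

After scaling the output, case (b) contains every stationary noise with a rational spectrum of full rank. Zeros on the unit circle are allowed. It also contains the model of [6] (Appendix G).

Since $s_{k+1}=(F-GH)s_k+(E-GJ)x_k+Gy_k$, both ends can subtract the effect of earlier outputs. The input then acts through

$$\mathbf T(\mathbf z)=J+H(\mathbf zI-F+GH)^{-1}(E-GJ).$$

We assume $\mathbf T\ne0$, since otherwise nothing can be sent. Let $(A,B,D,J)$ be a minimal realization of $\mathbf T$, of order $m$. After renaming the state and the output, the channel is

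$$s_{k+1}=As_k+Bx_k,\quad s_1=0,\qquad y_k=Ds_k+Jx_k+u_k+O_k\theta. \tag{5}$$

Here $\theta$ is a standard Gaussian vector representing the initial state of (4). The deterministic matrices $O_k$ vanish in case (a) and grow at most polynomially in case (b).

Put $M=(A\ \ B)$ and $N=(D\ \ J)$, and define

$$\begin{aligned}C(P)=\max\ &\tfrac12\log\det Y\\ \text{s.t. }\ &\Theta=\begin{pmatrix}\Sigma&\Gamma^\top\\ \Gamma&\Pi\end{pmatrix}\succeq0,\qquad \operatorname{tr}\Pi\le P,\qquad Y=I+N\Theta N^\top,\\ &\begin{pmatrix}M\Theta M^\top-\Sigma&M\Theta N^\top\\ N\Theta M^\top&Y\end{pmatrix}\succeq0.\end{aligned} \tag{6}$$

For the realization $(F-GH,E-GJ,H,J)$, congruence by $\left(\begin{smallmatrix}I&G\\0&I\end{smallmatrix}\right)$ turns (6) into the program of [6]. For scalar signals with $E=0$ and $J=1$, it gives the program of [3] with nonstrict inequalities.

Write $K=M\Theta N^\top Y^{-1}$, $\tilde M=M-KN$ and $\operatorname{Ric}(\Theta)=M\Theta M^\top-KYK^\top$. The last constraint of (6) says that $\Sigma\preceq\operatorname{Ric}(\Theta)$. For every $K'$,

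$$(M-K'N)\Theta(M-K'N)^\top+K'K'^\top=\operatorname{Ric}(\Theta)+(K'-K)Y(K'-K)^\top. \tag{7}$$

Hence $\operatorname{Ric}$ is concave, with derivative $\Delta\mapsto\tilde M\Delta\tilde M^\top$. The function $C$ is concave and nondecreasing.

**Lemma 1.** *For $P>0$, program (6) has a unique maximizer. It satisfies $\operatorname{tr}\Pi=P$ and $\operatorname{Ric}(\Theta)=\Sigma$, and $A-KD$ is stable. If $\mu/2$ is a supergradient of $C$ at $P$, then $\mu>0$, and there is $Z\succ0$ with*

$$R:=\operatorname{diag}(Z,\mu I)-N^\top Y^{-1}N-\tilde M^\top Z\tilde M\succeq0,\qquad R\Theta=0. \tag{8}$$

*Proof.* See Appendix A.

From now on $\Theta$ denotes the maximizer and $d\le m+q$ its rank. Write $\Theta=LL^\top$, where $L=\binom{L_s}{L_x}$ has $d$ columns.

**Lemma 2.** *There are matrices $\Omega$ and $\Xi$ such that*

$$U=\begin{pmatrix}\Omega&\Xi\\ Y^{-1/2}NL&Y^{-1/2}\end{pmatrix}\ \text{is orthogonal},\qquad L_s\Omega=\tilde ML,\qquad L_s\Xi=-K. \tag{9}$$

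*Moreover, $\Omega$ is stable, $|\det\Omega|=e^{-C(P)}$ and $L_s=ML\Omega^\top$. The function $C$ is differentiable, with $C'(P)=\mu/2$.*

*Proof.* See Appendix B.

**Lemma 3.** *Program (6) has the same value for every realization of $\mathbf T$, minimal or not, whose state matrix has spectral radius at most one.*

*Proof.* See Appendix C.

## IV. Feedback Capacity and Dispersion for Channels of Finite Order

Fix $\ell\ge1$ and $\rho>1$. A message is a point $\xi_1$ in the unit ball of $\mathbb R^d$. The encoder uses $m$ inputs of bounded energy to steer the state of (5) to $L_s\xi_1$. We then restart the clock, put $\hat s_1=0$, and for $k=1,\dots,\ell$ set

$$\begin{aligned}x_k&=L_x\xi_k,&\psi_k&=y_k-D\hat s_k,\\ \hat s_{k+1}&=A\hat s_k+K\psi_k,\qquad&\xi_{k+1}&=\Omega\xi_k+\Xi(\psi_k-NL\xi_k).\end{aligned} \tag{10}$$

The receiver computes $\hat\xi=\sum_{k=1}^\ell(\Omega^\top)^{k-1}L^\top N^\top Y^{-1}\psi_k$.

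**Theorem 1.** *There is a nonempty set of at least $e^{\ell C(P)}(2\rho)^{-d}$ message points with the following property. If $y_k=Ds_k+Jx_k+w_k$ for any sequence $w$, then $\xi_{k+1}=\Omega\xi_k+\Xi w_k$, and $\hat\xi$ determines the message whenever $|\xi_{\ell+1}|\le\rho$. In case (a), the expected energy is at most $\ell P+O(1)$, and every rate below $C(P)$ is achieved with doubly exponentially small maximal error probability.*

*Proof.* See Appendix D.

Let $\xi^\circ$ be the stationary solution of $\xi^\circ_{k+1}=\Omega\xi^\circ_k+\Xi u_k$. Its covariance is $I$, by (9). Let $S_x$ be the spectral density of $x^\circ_k=L_x\xi^\circ_k$. The following is our main result.

**Theorem 2.** *In both cases of Problem 1, expansion (2) holds for all $P>0$ and $\varepsilon\in(0,1)$, with $C(P)$ given by (6) and*

$$V=2C'(P)^2\int\operatorname{tr}S_x^2=\frac{\mu^2}{2}\sum_{j\in\mathbb Z}\big\|L_x\Omega^{|j|}L_x^\top\big\|^2>0. \tag{11}$$

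*Proof.* See Appendices E and F.

**Corollary 1.** *(i) If (1) is imposed only in expectation, the largest rate achievable with error probability $\varepsilon\in[0,1)$ is $C(P/(1-\varepsilon))$.*

*(ii) The capacity formula of [6, Thm. 1] holds under [6, Assumption 1] alone, without the detectability condition on the optimizer.*

*Proof.* See Appendix G.

Part (i) was known for white noise [22].

## V. Colored Noise of Arbitrary Order

Let $y_k=x_k+z_k\in\mathbb R^p$, where $z$ is stationary Gaussian with a spectral density $S_z$, and $\log\det S_z$ is integrable. Write its Wold representation as $z_k=\sum_{l\ge0}h_lu_{k-l}$. Let $C_r(P)$ be the value of (6) for $\mathbf T=(\sum_{l\le r}h_l\mathbf z^{-l})^{-1}$, and let $\delta_r^2=\sum_{l>r}\|h_l\|^2$.

**Theorem 3.** *The strong converse holds, and the capacity is $C(P)=\lim_rC_r(P)$. Whenever $\delta_r<\sqrt P$,*

$$|C(P)-C_r(P)|\le-p\log\big(1-\delta_r/\sqrt P\big).$$

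*Proof.* See Appendix H.

For scalar $S_z$ bounded away from zero, (3) has a maximizer [2, App. A]. It is unique if $S_z$ is nonconstant [10, Sec. 2].

**Theorem 4.** *Let $p=1$, and let $S_z$ be positive, nonconstant and twice continuously differentiable. Let $(S_v,\mathbf B)$ maximize (3), and put $S_x=S_v+|\mathbf B|^2S_z$. Then $C$ is differentiable, and (2) holds with*

$$V=2C'(P)^2\int\big(S_x^2+2S_vS_z\big). \tag{12}$$

*Proof.* See Appendix I.

For rational spectra, $S_v=0$ by [9], [10]. In general the last term of (12) is needed.

**Proposition 3.** *There are a positive $C^\infty$ spectrum and a power $P$ for which the unique maximizer of (3) has $S_v\neq0$.*

*Proof.* See Appendix J.

## VI. Examples

### A. First-Order Noise

Let $z_k+\beta z_{k-1}=u_k+\alpha u_{k-1}$, with $|\alpha|,|\beta|\le1$ and $\alpha\ne\beta$. A minimal realization of $\mathbf T$ is $(A,B,D,J)=(-\alpha,1,\beta-\alpha,1)$.

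Suppose that $d=2$. Then $R=0$, so the matrix

$$\operatorname{diag}(Y^{-1/2},Z^{1/2})\binom N{\tilde M}\operatorname{diag}(Z^{-1/2},\mu^{-1/2})$$

is orthogonal. Its determinant gives $|\beta|=\sqrt{Y\mu}$. Its off-diagonal entries then give $|A-KD|=1/|\beta|\ge1$, contrary to Lemma 1.

Hence $d=1$ and $\Omega=\sigma r$, where $r=e^{-C}$ and $\sigma=\pm1$. The relations $L_s=ML\Omega$ and $Y=r^{-2}$ give

$$P=\frac{(1-r^2)(1+\sigma\alpha r)^2}{r^2(1+\sigma\beta r)^2}.$$

Either sign gives a feasible point at the corresponding power. So $\sigma$ is the sign that needs less power, namely $\operatorname{sign}(\beta-\alpha)$. This is Kim's formula [2]. Differentiating it and using (11), we obtain

$$V=\frac{1+r^2}{2(1-r^2)}\left(\frac1{1-r^2}+\frac1{1+\sigma\alpha r}-\frac1{1+\sigma\beta r}\right)^{-2}.$$

As $\alpha\to\beta$ this tends to the white-noise dispersion $P(P+2)/(2(P+1)^2)$. For the parameters $\alpha=0.7$, $\beta=-0.25$, $P=1$ used in [3], we get $C\approx0.693$ and $V\approx0.212$.

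### B. The Detectability Condition Can Fail

Conjecture 1 of [6] is also phrased as the claim that $(F+E\Gamma\Sigma^\dagger,H+J\Gamma\Sigma^\dagger)$ is detectable at every optimizer. In that form it is false. Take the nonminimal realization

$$F=\begin{pmatrix}0&0\\2&0\end{pmatrix},\quad E=\binom10,\quad G=0,\quad H=(1\ \ 0),\quad J=1,\quad P=\tfrac43.$$

Here $\mathbf T=1+\mathbf z^{-1}$, so $C=\log2$ by the first example. The point $\Theta=\frac13(1,1,2)^\top(1,1,2)$ is feasible with $Y=4$, so it is optimal by Lemma 3. It has $\Gamma\Sigma^\dagger=(1\ \ 1)$. The vector $(-1,2)^\top$ is an unobservable eigenvector of the pair, with eigenvalue $-1$.

## VII. Conclusion

For Gaussian feedback channels of finite order, one convex program determines the capacity, the dispersion and an optimal code. The strong converse extends to stationary noise of arbitrary order, and the dispersion formula extends to smooth scalar spectra. We have not determined the third-order term. The second-order term also remains open for rough spectra and for nonrational vector spectra.

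## Appendix

### A. Proof of Lemma 1

*Existence.* Choose $K'$ with $A'=A-K'D$ stable, and $c>1$ with $\sqrt c\,A'$ stable. By (7) and the bound on $\Pi$, every feasible point satisfies $\Sigma\preceq cA'\Sigma A'^\top+c'I$ for a constant $c'$. Iterating bounds $\Sigma$, so the feasible set is compact.

*Multipliers.* Choose $X$ so that all eigenvalues of $A+BX$ lie outside the closed unit disc. There is then $\Sigma_0\succ0$ with $(A+BX)\Sigma_0(A+BX)^\top\succ\Sigma_0$. Put $\Theta_0=\binom IX\Sigma_0\binom IX^\top+\eta I$ with $\eta>0$ small. Since $\operatorname{Ric}(t\Theta_0)=tM\Theta_0M^\top+O(t^2)$, the point $t\Theta_0$ is strictly feasible for small $t>0$.

Let $\mu/2$ be a supergradient. Every maximizer satisfies $\mu(P-\operatorname{tr}\Pi)=0$, and it maximizes $\log\det Y-\mu\operatorname{tr}\Pi$ under the remaining constraints. By Slater's condition there is one $Z\succeq0$ such that every maximizer satisfies (8) and $Z(\operatorname{Ric}(\Theta)-\Sigma)=0$.

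The upper left block of (8) reads

$$Z\succeq D^\top Y^{-1}D+(A-KD)^\top Z(A-KD).$$

Thus $\ker Z$ is $A$-invariant and lies in $\ker D$, so $Z\succ0$. An eigenvector of $A-KD$ with eigenvalue of modulus at least one would also lie in $\ker D$, and would be an eigenvector of $A$. So $A-KD$ is stable. If $\mu=0$, the lower right block of (8) gives $J=0$ and $B=0$, contrary to $\mathbf T\ne0$. Hence $\mu>0$, $\operatorname{tr}\Pi=P$ and $\operatorname{Ric}(\Theta)=\Sigma$.

*Uniqueness.* Let $\Delta$ be the difference of two maximizers, with blocks $\Delta_\Sigma,\Delta_\Gamma,\Delta_\Pi$. The segment between them consists of maximizers. By strict concavity, $Y$ is constant on it, so $K$ is affine. The Riccati equation makes $KYK^\top$ affine as well, so $K$ is constant. Therefore

$$N\Delta N^\top=0,\qquad \tilde M\Delta N^\top=0,\qquad \tilde M\Delta\tilde M^\top=M\Delta M^\top=\Delta_\Sigma,\qquad R\Delta=0.$$

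With $\hat Z=\operatorname{diag}(Z,\mu I)$, the last equation is $\hat Z\Delta=(N^\top Y^{-1}N+\tilde M^\top Z\tilde M)\Delta$. It gives $\Delta N^\top=0$ and $\operatorname{tr}(\hat Z\Delta)^2=\operatorname{tr}(Z\Delta_\Sigma)^2$. On the other hand,

$$\operatorname{tr}(\hat Z\Delta)^2=\operatorname{tr}(Z\Delta_\Sigma)^2+2\mu\|\Delta_\Gamma Z^{1/2}\|^2+\mu^2\|\Delta_\Pi\|^2.$$

So $\Delta_\Gamma=0$ and $\Delta_\Pi=0$. It follows that $D\Delta_\Sigma=0$ and $A\Delta_\Sigma A^\top=\Delta_\Sigma$. The range of $\Delta_\Sigma$ is contained in its image under $A$, so the two are equal. It lies in $\ker D$, so it is zero. ∎

### B. Proof of Lemma 2

The rows of $U_1=Y^{-1/2}(NL\ \ I)$ are orthonormal. Put $U_2=(\tilde ML\ \ {-K})$. Then $U_2U_1^\top=0$, and $U_2U_2^\top=L_sL_s^\top$ by (7) and the Riccati equation.

Complete $U_1$ to an orthogonal matrix by $d$ rows $U_0$. Then $U_2=(U_2U_0^\top)U_0$. The $m\times d$ matrices $U_2U_0^\top$ and $L_s$ have the same row Gram matrix, so they differ by an orthogonal right factor. Absorbing this factor in $U_0=(\Omega\ \ \Xi)$ gives (9).

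Orthogonality gives $\Omega^\top\Omega=(I+L^\top N^\top NL)^{-1}$, so $|\det\Omega|=e^{-C}$. It also gives $NL\Omega^\top+\Xi^\top=0$. Hence

$$L_s=L_s(\Omega\Omega^\top+\Xi\Xi^\top)=\tilde ML\Omega^\top-K\Xi^\top=ML\Omega^\top.$$

The matrix $\Omega$ is a contraction. If it is not stable, there is a nonzero real invariant subspace on which it is an isometry, and $NL$ vanishes there. Let $Q$ be the orthogonal projection onto that subspace. Replacing $\Theta$ by $\Theta-LQL^\top\succeq0$ preserves $Y$ and $K$ and does not increase the power. It lowers both sides of the Riccati equation by $L_sQL_s^\top$. This contradicts uniqueness.

Finally, let $(Z',\mu')$ be the difference of two pairs satisfying (8). From $RL=0$ and (9),

$$Z'L_s=(A-KD)^\top Z'L_s\Omega,\qquad \mu'L_x=(B-KJ)^\top Z'L_s\Omega.$$

Stability gives $Z'L_s=0$, and then $\mu'=0$ because $L_x\ne0$. So $C$ has only one supergradient at $P$. ∎

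### C. Proof of Lemma 3

Let $\Theta$ be feasible for the given realization. Use coordinates in which the second block of the state is the uncontrollable part, with dynamics $A_2$. Let $\zeta=(e_1,e_2,x)\sim\mathcal N(0,\Theta)$, and put $\psi=N\zeta+u$ with $u$ an independent standard Gaussian vector. Feasibility says that $\operatorname{Cov}(M\zeta\mid\psi)\succeq\Sigma$. In particular, with $\Sigma_2=\operatorname{Cov}(e_2)$,

$$A_2\Sigma_2A_2^\top\succeq\operatorname{Cov}(A_2e_2\mid\psi)\succeq\Sigma_2.$$

So $A_2$ maps the range of $\Sigma_2$ onto itself. Its determinant there has modulus at most one, which forces equality throughout. Thus $A_2e_2$ determines $e_2$ and is independent of $\psi$.

By monotonicity of Schur complements, $\operatorname{Cov}((e_1,x)\mid e_2)$ is feasible for the controllable part, with the same $Y$. Passing to the quotient by the unobservable subspace preserves feasibility and $Y$. So the value is at most that of the minimal realization.

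Conversely, take $L_x$ and $\Omega$ from the minimal realization. In the given realization put $L_s=\sum_{j\ge0}A^jBL_x(\Omega^\top)^{j+1}$, the unique solution of $L_s=ML\Omega^\top$. Then $NL$ is determined by $\mathbf T$, $L_x$ and $\Omega$, so $Y$ is unchanged. Moreover, $\operatorname{Ric}(LL^\top)=ML\Omega^\top\Omega L^\top M^\top=L_sL_s^\top$, so $LL^\top$ is feasible. ∎

### D. Proof of Theorem 1

Suppose that $s_k-\hat s_k=L_s\xi_k$, as holds for $k=1$. Then $\psi_k=NL\xi_k+w_k$, and by (9),

$$s_{k+1}-\hat s_{k+1}=\tilde ML\xi_k-Kw_k=L_s\xi_{k+1}.$$

So $U$ maps $(\xi_k,w_k)$ to $(\xi_{k+1},Y^{-1/2}\psi_k)$ for all $k$. Applying $U^\top$ gives $\xi_k=\Omega^\top\xi_{k+1}+L^\top N^\top Y^{-1}\psi_k$. Hence

$$\xi_1-\hat\xi=(\Omega^\top)^\ell\xi_{\ell+1}.$$

Let $\mathcal K$ be the image under $(\Omega^\top)^\ell$ of the closed ball of radius $\rho$. Choose a maximal set of points in the unit ball, no two of which differ by an element of $2\mathcal K$. The translates of $2\mathcal K$ by these points cover the unit ball, so there are at least $e^{\ell C}(2\rho)^{-d}$ points. The translates of $\mathcal K$ are disjoint, which gives the decoding claim.

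In case (a), $\xi_k$ has mean $\Omega^{k-1}\xi_1$ and covariance at most $I$. This gives the energy bound. For a rate $R_0<C$, take $\rho=\frac12e^{\ell(C-R_0)/(2d)}$ and use the Gaussian tail bound. ∎

### E. A Converse Lemma

Let $p(\cdot\mid W)$ be the density of $y^n$ given the message.

**Lemma 4.** *Take a sequence of codes with $\log\mathcal M\ge nC+t\sqrt n$, and densities $q_n$ on the outputs. Suppose that*

$$\iota:=\log\frac{p(y^n\mid W)}{q_n(y^n)}\le nC+X_n-\Delta_n+O_P(1),\qquad X_n=\sum_{k=1}^n\Big(u_k^\top\gamma_k+\tfrac12(u_k^\top\Upsilon u_k-\operatorname{tr}\Upsilon)\Big).$$

*Here $\Delta_n\ge0$, the matrix $\Upsilon$ is fixed and symmetric, $\gamma_k$ is a function of $(W,u^{k-1})$, and $\mathbb E\sum|\gamma_k|^2=O(n)$. Suppose also that there are output sets $\mathcal T_n$ with $q_n(\mathcal T_n^c)\le\exp(-n^{3/4})$, and events $\mathcal E_n$ of probability tending to one, such that*

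$$\frac1n\sum_{k=1}^n|\gamma_k|^2+\frac12\operatorname{tr}\Upsilon^2\to V>0 \tag{13}$$

*along every sequence of outcomes in $\mathcal E_n\cap\{y^n\in\mathcal T_n,\ \Delta_n\le n^{3/4}\}$. Then the error probability is at least $\Phi(t/\sqrt V)-o(1)$.*

*Proof.* The decoding regions are disjoint. So for every output set $\mathcal A$ and every $b$,

$$\Pr\{\text{correct},\ y^n\in\mathcal A,\ \iota\le b\}\le e^bq_n(\mathcal A)/\mathcal M.$$

Use this first with $\mathcal A=\mathcal T_n^c$ and $b=nC+n^{2/3}$. Then use it with all outputs and $b=nC+t\sqrt n-n^{1/4}$. Since $X_n=O_P(\sqrt n)$, correct decoding implies, outside an event of probability $o(1)$, that

$$y^n\in\mathcal T_n,\qquad \Delta_n\le n^{3/4},\qquad X_n\ge t\sqrt n-2n^{1/4}.$$

Write $u_k=\mathcal B(k)-\mathcal B(k-1)$ for a Brownian motion $\mathcal B$ independent of $W$. By Itô's formula, $X_n$ is the stochastic integral of $\gamma_k+\Upsilon(\mathcal B(\tau)-\mathcal B(k-1))$, $k-1<\tau\le k$. Its quadratic variation is

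$$\langle X\rangle_n=\sum|\gamma_k|^2+\tfrac n2\operatorname{tr}\Upsilon^2+O_P(\sqrt n).$$

By the Dambis–Dubins–Schwarz theorem [23], $X_n=\sqrt n\,\mathcal B'(\langle X\rangle_n/n)$ for a standard Brownian motion $\mathcal B'$. By (13), for each $\delta>0$ the probability of correct decoding is at most

$$\Pr\Big\{\sup_{|\tau-V|\le\delta}\mathcal B'(\tau)\ge t-\delta\Big\}+o(1).$$

Let $\delta\to0$. ∎

We verify (13) in the same way in both applications. The *empirical covariances* of sequences $a,b$ are the sums $n^{-1}\sum_ka_{k+j}b_k^\top$.

- The set $\mathcal T_n$ requires the empirical covariances of a given output process, at lags up to $r_n$, to be within $1/r_n$ of their limits under $q_n$. By Proposition 2, the bound on $q_n(\mathcal T_n^c)$ holds if $r_n\to\infty$ slowly enough.
- Given countably many statistics that converge in probability, a diagonal argument provides events $\mathcal E_n$ on which each converges uniformly.
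- For sequences of energy $O(n)$, all empirical covariances converge along a subsequence to those of a wide-sense stationary *limit process*. It suffices to check (13) for every limit process.

### F. Proof of Theorem 2

*An identity.* Let $\zeta_k=(e_k,x_k)$ and $\psi_k=N\zeta_k+u_k$, and suppose that $e_{k+1}=\tilde M\zeta_k-Ku_k$. Put

$$\Lambda=Y^{-1}N-K^\top Z\tilde M,\qquad \Upsilon=Y^{-1}+K^\top ZK-I.$$

The equation $\operatorname{tr}R\Theta=0$, together with $\tilde M\Theta\tilde M^\top=\Sigma-KK^\top$, gives $\operatorname{tr}\Upsilon=-\mu P$. Expanding the squares and summing, we obtain

$$\sum_{k=1}^n\big(\psi_k^\top Y^{-1}\psi_k-|u_k|^2\big)=\mu\sum_{k=1}^n(|x_k|^2-P)-\sum_{k=1}^n\zeta_k^\top R\zeta_k+e_1^\top Ze_1-e_{n+1}^\top Ze_{n+1}+2X_n, \tag{14}$$

where $X_n$ is as in Lemma 4 with $\gamma_k=\Lambda\zeta_k$.

Apply (14) to $\zeta_k=L\xi_k^\circ$. The left side equals $|\xi_1^\circ|^2-|\xi^\circ_{n+1}|^2$ by (9), and $RL=0$. So $\mu\sum(|x_k^\circ|^2-P)+2X_n$ is bounded in $L^2$. By Proposition 2, $n^{-1/2}\sum(|x_k^\circ|^2-P)$ is asymptotically normal with variance $\tau^2=2\int\operatorname{tr}S_x^2$. Comparing variances gives

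$$V=\tfrac14\mu^2\tau^2=\operatorname{tr}\Lambda\Theta\Lambda^\top+\tfrac12\operatorname{tr}\Upsilon^2. \tag{15}$$

*Converse.* Reveal $\theta$ to both ends and fix its best value, so that the term $O_k\theta$ can be removed. Append $\lceil\log^2n\rceil$ zero inputs to the code, and call the new length $n$. This changes $nC$ by $o(\sqrt n)$.

Define $\hat s_k$ and $\psi_k$ from the outputs as in (10), and put $e_k=s_k-\hat s_k$. Then $e_1=0$ and

$$e_{k+1}=\tilde M\zeta_k-Ku_k=(A-KD)e_k+(B-KJ)x_k-Ku_k.$$

Since $A-KD$ is stable, $\|\zeta\|^2\le c(nP+\|u\|^2)$ for a constant $c$. The appended zeros give $\mathbb E|e_{n+1}|^2=O(1)$.

The map $y^n\mapsto\psi^n$ preserves volume. Let $q_n$ make the $\psi_k$ i.i.d. $\mathcal N(0,Y)$, and define $\mathcal T_n$ through $\psi$. Then $\iota-nC$ is half the left side of (14). By (1) and (8), $\iota\le nC+X_n$.

Extend $\zeta$ and $u$ by zero outside $[1,n]$. For $j\ge0$, the martingale sums $n^{-1}\sum u_{k+j}\zeta_k^\top$ tend to zero in probability. Choose $\mathcal E_n$ to control these sums, the empirical covariances of $u$, and $|e_{n+1}|^2/n$. Every limit process then has the following properties:

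- $u$ is white with covariance $I$, and $u_k\perp\zeta_l$ for $l\le k$;
- $\psi_k=N\zeta_k+u_k$ is white with covariance $Y$;
- $e_{k+1}=M\zeta_k-K\psi_k$ and $\mathbb E|x_k|^2\le P$.

We claim that $\operatorname{Cov}\zeta_k=\Theta$. Let $\zeta_k''$ be the projection of $\zeta_k$ on the closed span of $\{\psi_l:l<k\}$. Put $\zeta'_k=\zeta_k-\zeta''_k$ and $\Theta'=\operatorname{Cov}\zeta'_k$. Both $\psi_k$ and $u_k$ are orthogonal to that span. So $N\zeta_k''=0$ and $Y=I+N\Theta'N^\top$. Projecting the recursion gives

$$e'_{k+1}=M\zeta'_k-K'\psi_k,\qquad K'=M\Theta'N^\top Y^{-1}.$$

Hence $\Sigma'=\operatorname{Ric}(\Theta')$, and $\Theta'$ maximizes (6). By Lemma 1, $\Theta'=\Theta$ and $K'=K$. Since $\operatorname{tr}\Pi=P$, we get $x''_k=0$. Then $e''_{k+1}=Ae''_k$ and $De''_k=0$, so $e''_k=0$ by observability. This proves the claim.

By (15), condition (13) holds. Lemma 4 gives the upper bound in (2).

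*Achievability.* Fix a nonzero $t<\tau\Phi^{-1}(\varepsilon)$ and $\eta\in(0,P)$. Put

$$P'=P+\eta\operatorname{sign}t,\qquad n_2=\lfloor|t|\sqrt n/\eta\rfloor,\qquad n_1=n-n_2.$$

We use the code for power $P$ up to time $n_1$, and the code for power $P'$ afterwards.

To handle $\theta$, let $\mathcal G_k=I+\sum_{l\le k}O_l^\top O_l$. Put $t_0=0$. Let $t_{j+1}$ be the first $k>t_j$ at which $\det\mathcal G_k>2\det\mathcal G_{t_j}$ or $k\in\{n_1,n\}$. Since $O_k$ grows polynomially, there are $O(\log n)$ blocks. On each interval $t_j<k<t_{j+1}$ we send a new submessage by Theorem 1 with $\rho=n$. We send zero at the times $t_j$ and on intervals that are too short.

At the start of a block, the encoder knows the state of (5). It also knows the conditional mean $\hat\theta$ of $\theta$ given $(u_l+O_l\theta)_{l\le t_j}$. It subtracts the free response of the state and $O_k\hat\theta$ from the outputs. The receiver does the same after decoding the earlier blocks. The remaining noise is $w_k=u_k+O_k(\theta-\hat\theta)$, and

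$$\mathbb E\sum_{t_j<k<t_{j+1}}|O_k(\theta-\hat\theta)|^2=\operatorname{tr}\mathcal G_{t_j}^{-1}(\mathcal G_{t_{j+1}-1}-\mathcal G_{t_j})\le\frac{\det\mathcal G_{t_{j+1}-1}}{\det\mathcal G_{t_j}}-1\le1.$$

Let $k_0$ be the first time in the block at which (10) is used. On the block, $\xi_k=\xi_k^\circ+\chi_k$, where $\chi$ is a function of $(W,\theta,(u_l)_{l<k_0})$ and $\mathbb E\|\chi\|^2=O(1)$. The process $\xi_k^\circ-\Omega^{k-k_0}\xi^\circ_{k_0}$ is independent of these variables, and its covariance operator is bounded. So the energy of the block differs from $\sum|x_k^\circ|^2$ by $O(1)$ in $L^1$. By Chebyshev's inequality, the block fails with probability $O(n^{-2})$.

Summing over the blocks, $(\|x\|^2-nP)/\sqrt n$ converges in law to $\mathcal N(t,\tau^2)$. To enforce (1), send zeros as soon as the next input would exceed the budget. The error probability is then at most $\Phi(t/\tau)+o(1)$, which is eventually below $\varepsilon$. The code has

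$$\log\mathcal M\ge nC(P)+n_2\big(C(P')-C(P)\big)-O(\log^2n).$$

As $\eta\to0$, the coefficient of $\sqrt n$ tends to $tC'(P)$. Let $t\uparrow\tau\Phi^{-1}(\varepsilon)$ and use $V=C'(P)^2\tau^2$. ∎

### G. Proof of Corollary 1

(i) For achievability, send zero for a fraction of the messages just below $\varepsilon$ (none if $\varepsilon=0$). Use a code of power just below $P/(1-\varepsilon)$ for the others.

For the converse, suppose that the rate exceeds $C(P')$, and truncate the code at energy $nP'$. The strong converse and Markov's inequality give $1-\varepsilon\le P/P'$. Now use the continuity of $C$.

(ii) The model of [6] has a hidden state driven by white noise. Its Assumption 1 says that $(F,H)$ is detectable and that the initial covariance dominates the maximal solution of the filter Riccati equation.

Split the initial state into two independent parts, the first having that solution as its covariance. For the first part the Kalman filter is time invariant, and its closed loop has spectral radius at most one [24, App. E]. After normalizing the innovations, we obtain case (b) of Problem 1, with the second part as initial state. The claim follows from (i), Lemma 3 and the congruence after (6). ∎

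### H. Proof of Theorem 3

Call $y_k=x_k+\sum_{l\le\min(r,k-1)}h_lu_{k-l}$ the *truncated channel*. After multiplication by $h_0^{-1}$ it is an instance of case (a), so its capacity is $C_r$. We show that every limit point of $n^{-1}\log\mathcal M^*(n,\varepsilon)$ lies in

$$\big[C_r\big((\sqrt P-\delta_r)^2\big),\ C_r\big((\sqrt P+\delta_r)^2\big)\big]. \tag{16}$$

For the upper bound, simulate the given channel on the truncated one, with $(u_l)_{l\le0}$ as common randomness. The encoder knows $u^{k-1}$ and adds $\sum_{l>r}h_lu_{k-l}$ to its input. The receiver adds $\sum_{k\le l\le r}h_lu_{k-l}$ to its output. By the ergodic theorem, the new input has norm at most $\sqrt n(\sqrt P+\delta_r+o_P(1))$. Truncate it, fix the best value of the common randomness, and apply Theorem 2.

For the lower bound, let $u'_k=h_0^{-1}(z_k-\mathbb E[z_k\mid z^{k-1}])$, where $z^{k-1}=(z_1,\dots,z_{k-1})$. Martingale convergence gives $\mathbb E|u'_k-u_k|^2\to0$. The variable

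$$b_k=z_k-\sum_{l\le\min(r,k-1)}h_lu'_{k-l}$$

is a function of $z^{k-1}$, and $n^{-1}\sum|b_k|^2\to\delta_r^2$ in probability. By subtracting $b_k$ from its input, the encoder creates the truncated channel with noise $u'$.

Use Theorem 1 on this channel, with $\rho=n$ and a power $P'<(\sqrt P-\delta_r)^2$. Uniformly in the message, the total input has norm at most $\sqrt n(\sqrt{P'}+\delta_r+o_P(1))$. So truncation to (1) leaves a vanishing maximal error probability. This proves (16).

For $0<c<1$, scaling a feasible point of (6) by $c$ gives $C_r(cP)\ge C_r(P)+\frac p2\log c$. Thus the length of (16) tends to zero, and the error bound follows. ∎

### I. Proof of Theorem 4

We identify sequences with their Fourier series. Let $h=\sum h_l\mathbf z^{-l}$ with $h_0>0$, and write $1/h=\sum h_l'\mathbf z^{-l}$. Since $\log S_z$ is twice continuously differentiable, $\sum l^4(h_l^2+h_l'^2)<\infty$. By Theorem 3 and the argument of Corollary 1(i), the value of (3) is the concave function $C$ of Theorem 3.

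*Optimality conditions.* Put $f=\mathbf Bh$, $g=h+f$ and $S_y=S_v+|g|^2$. Let $\mu/2$ be a supergradient of $C$ at $P$. It is positive because $C$ is unbounded. Put $\lambda=1/\mu$.

The maximizer of (3) has $\int S_x=P$ and maximizes $\int(\log S_y-\mu S_x)$. Maximizing pointwise over $S_v$ gives $S_y=\max(|g|^2,\lambda)$. What remains is to minimize $\int(\varphi(g)-2\operatorname{Re}g\bar h)$ over strictly causal $g-h$, where

$$\varphi(g)=S_y-\lambda-\lambda\log(S_y/\lambda).$$

The function $\varphi$ is convex on $\mathbb C$. Its gradient is $2\omega g$, where $\omega=1-\lambda/S_y$, and the map $g\mapsto\omega g$ is 2-Lipschitz. So $g$ is a minimizer if and only if

$$a:=\overline{h-\omega g}\quad\text{is causal.} \tag{17}$$

If $S_v\ne0$, then $\lambda$ is the value of $S_y$ on $\{S_v>0\}$. Otherwise $f\ne0$, and (17) says that $f$ is $\lambda$ times the strictly causal part of $g/S_y$. In both cases $\lambda$ is determined. So $C'(P)=\mu/2$.

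Let a subscript $t$ denote rotation by the angle $t$. A 2-Lipschitz gradient of a convex function is cocoercive, and $g_t-g$ is strictly causal. Hence, by (17),

$$\|(\omega g)_t-\omega g\|^2\le2\operatorname{Re}\langle(\omega g)_t-\omega g,\ g_t-g\rangle=2\operatorname{Re}\langle h_t-h,\ g_t-g\rangle\le2t^2\Big(\sum l^4h_l^2\Big)^{1/2}\|g\|.$$

So $\omega g$ has a square-integrable derivative, and $a$ has summable coefficients. Since $2\sqrt{S_y}=|\omega g|+\sqrt{|\omega g|^2+4\lambda}$, both $S_y$ and $\omega$ are continuous. Consequently $g$, $f$ and $S_x$ are bounded.

Expanding the squares gives, for all complex $u$ and $v$,

$$\frac{|v+gu|^2}{S_y}-\mu|v+fu|^2-|u|^2=\mu\big(-\omega|v|^2+2\operatorname{Re}(av\bar u)-S_x|u|^2\big). \tag{18}$$

Note that $\omega=0$ and $|a|^2=S_z$ wherever $S_v>0$.

*Converse.* Reveal $(u_l)_{l\le0}$ to both ends and fix its best value. This leaves the *ideal channel* $y_k=x_k+\sum_{l<k}h_lu_{k-l}$. Append $\lceil n^{1/3}\rceil$ zero inputs, and call the new length $n$.

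Extend $y$ and $u$ by zero outside $[1,n]$, and put $v=y-gu$. Then $v+fu=y-hu$ equals $x$ on $[1,n]$, and it has expected energy $O(1)$ elsewhere. For $k\le n$, the variable $v_k$ is a function of $(W,u^{k-1})$.

Let $q_n=\mathcal N(0,T_n(1/S_y)^{-1})$, and define $\mathcal T_n$ through $y$. Proposition 2(ii) gives

$$\iota\le nC+\tfrac12\int\big(|y|^2/S_y-|u|^2\big).$$

Let $S_x^+$ be the strictly causal part of $S_x$. By (18) and (1), the bound on $\iota$ in Lemma 4 holds with

$$\Delta_n=\tfrac\mu2\int\omega|v|^2,\qquad\gamma=\mu(av-S_x^+u),\qquad\Upsilon=-\mu P.$$

The energy of $\gamma$ after time $n$ is $o_P(n)$. For the part driven by $x$, this follows from the appended zeros and the summability of the coefficients of $a$. For the part driven by $u$, it follows because the filters are in $L^2$.

Choose $\mathcal E_n$ to control this energy, the tail of $hu$, the empirical covariances of $u$, and the sums $n^{-1}\sum u_{k+j}v_k$ for $j\ge0$. Let it also control $n^{-1}\|\phi u\|^2\to\|\phi\|^2$ for every tail $\phi$ of the series $g$ and $S_x^+$. This last condition makes both filters pass to the limit.

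In a limit process, $u$ is white, and the projection of $v$ on the span of $u$ is $\chi u$ for some strictly causal $\chi\in L^2$. The spectral measure of $v$ dominates $|\chi|^2$. It gives no mass to $\{\omega>0\}$, because $\Delta_n=o(n)$ and $\omega$ is continuous. That set has positive measure, since otherwise (17) would make $h$ constant. A causal $L^2$ function that vanishes on a set of positive measure is zero. So $\chi=0$, and $v\perp u$.

Since $y=v+gu$ has spectrum $S_y$, the process $v$ has spectrum $S_v$. Therefore $\gamma$ has variance

$$\mu^2\int S_vS_z+\frac{\mu^2}2\Big(\int S_x^2-P^2\Big)=V-\frac{\Upsilon^2}2.$$

Lemma 4 gives the upper bound in (2).

*Achievability.* Let $n_0=\lceil n^{1/3}\rceil$. Suppose that the encoder is idle for $n_0$ steps ending at time 0. Filter the outputs by $1/h$ from the start of the pause, and then by $h$ from time 1. This gives the ideal channel with $u_k$ replaced by $u_k-\sum_{j\le-n_0}h'_{k-j}z_j$. The perturbation depends only on the past, and its total expected energy tends to zero. So, up to $o(1)$ in total variation, each pause provides a fresh, independent ideal channel. On an ideal channel, the proof of Theorem 3 achieves every rate below capacity with vanishing maximal error probability.

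We use three ideal channels, of lengths $n_1$, $n_0$ and $n_2=\lfloor b\sqrt n\rfloor$, where $n=n_1+4n_0+n_2$. Let $\mathcal M=\lceil\exp(nC+t\sqrt n)\rceil$.

For each message, draw independently a stationary Gaussian process $v$ with spectrum $S_v$ and a standard white sequence $(\tilde u_j)_{j\le0}$. Put $\tilde u_j=u_j$ for $j\ge1$. On the first channel send

$$x_k=v_k+(f\tilde u)_k+\sum_{j\le0}h_{k-j}\tilde u_j.$$

Then $y=v+g\tilde u$ is stationary with spectrum $S_y$. The last sum has standard deviation $O(k^{-2})$, so it changes the energy by $O_P(1)$. Put

$$\kappa=\frac{n_1P-\|x\|^2}{\sqrt n},\qquad X=\tfrac12\big(y^\top T_{n_1}(S_y)^{-1}y-\|u\|^2\big)+\tfrac\mu2\kappa\sqrt n.$$

Let $\iota$ be the logarithm of the ratio of the density of $y$ given the codeword to its unconditional density. Proposition 2 gives $\kappa=O_P(1)$ and

$$\iota\ge n_1C+X-\tfrac\mu2\kappa\sqrt n.$$

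By the same proposition, $X$ differs by $o_P(\sqrt n)$ from a centered Toeplitz quadratic form in $(y,\tilde u,v+f\tilde u)$. By (18), $X/\sqrt n$ is asymptotically normal with variance

$$\frac{\mu^2}2\int\big(\omega^2S_v^2+2|a|^2S_v+S_x^2\big)=V.$$

Both ends order the messages by likelihood given $y$. Given $y$ and the true codeword, each other codeword is at least as likely with probability at most $e^{-\iota}$. So with probability $1-o(1)$, the true message has rank at most $1+n\mathcal Me^{-\iota}$. The encoder knows this rank.

Fix $\delta>0$ and $\kappa_0$, and declare an error if $|\kappa|>\kappa_0$. Round $\kappa$ down to a multiple $\kappa'$ of $\delta$, and send $\kappa'$ over the second channel at power $P$. Send the rank over the third channel, at power $P+\kappa'/b$ and rate $C(P+\kappa'/b)-\delta/b$. For large $n$, the total energy is at most $nP$. On error events we truncate as before.

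Since $C'(P)=\mu/2$, for large $b$ the third code carries at least

$$n_2C+\sqrt n\big(\tfrac\mu2\kappa-(2+\mu)\delta\big)$$

nats. This suffices for the rank whenever $X/\sqrt n\ge t+(3+\mu)\delta$ and $n$ is large. Averaged over codebooks, the error probability is therefore at most

$$\Phi\big((t+(3+\mu)\delta)/\sqrt V\big)+\Pr\{|\kappa|>\kappa_0\}+o(1).$$

Some codebook does at least as well. Taking $\delta$ small and $\kappa_0$ large gives the lower bound in (2). ∎

### J. Proof of Proposition 3

Choose a smooth even function $\phi$ on the circle that takes both signs and whose positive part $\phi_+$ is smooth. Let $g$ be the outer function with $|g|=e^{\eta\phi}$ and $g_0>0$. Put $\lambda=1$, so that $\omega=1-e^{-2\eta\phi_+}$ is smooth. Let $h$ be $g_0$ plus the strictly causal part of $\omega g$.

As $\eta\to0$, $h\to1$ uniformly. So for small $\eta>0$, the function $h$ is the Wold filter of the positive smooth spectrum $S_z=|h|^2$. It is nonconstant, since otherwise $\overline{\omega g}$ would be a nonzero causal function vanishing on an arc.

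Condition (17) holds by construction. Hence the pair

$$S_v=(1-|g|^2)_+,\qquad \mathbf B=g/h-1$$

maximizes $\int(\log S_y-S_x)$, and so it maximizes (3) at its own power. It is the only maximizer by [10, Sec. 2], and $S_v>0$ wherever $\phi<0$. ∎

## References

[1] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[2] Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] A. Gattami, "Feedback capacity of Gaussian channels revisited," *IEEE Trans. Inf. Theory*, vol. 65, 2019; arXiv:1511.06866.

[4] O. Sabag, V. Kostina and B. Hassibi, "Feedback capacity of MIMO Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 69, 2023; arXiv:2106.01994.

[5] A. Rawat and N. Elia, "Feedback capacity of ISI MIMO channel with colored noise," *IEEE Information Theory Workshop*, 2020.

[6] O. Sabag, V. Kostina and B. Hassibi, "Feedback capacity of Gaussian channels with memory," arXiv:2207.10580, 2022.

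[7] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[8] M. S. Derpich and J. Østergaard, "Comments on 'Feedback capacity of stationary Gaussian channels'," *IEEE Trans. Inf. Theory*.

[9] D. Fay and O. Sabag, "Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk–Kailath scheme," arXiv:2609.12069, 2026.

[10] J. Su, Y. Xu and G. Han, "Variational characterization of Gaussian feedback capacity: Approximation and attainment," arXiv:2609.15977, 2026.

[11] S. L. Fong and V. Y. F. Tan, "Asymptotic expansions for Gaussian channels with feedback under a peak power constraint," arXiv:1410.2390, 2014.

[12] S. L. Fong and V. Y. F. Tan, "A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[13] Y. Polyanskiy, H. V. Poor and S. Verdú, "Dispersion of Gaussian channels," *IEEE Int. Symp. Inf. Theory*, 2009.

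[14] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[15] K. Glover, "All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds," *Int. J. Control*, vol. 39, 1984.

[16] A. D. Wyner, "On the Schalkwijk–Kailath coding scheme with a peak energy constraint," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[17] Y. Abbasi-Yadkori, D. Pál and C. Szepesvári, "Improved algorithms for linear stochastic bandits," *NeurIPS*, 2011.

[18] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[19] K. Zhou, J. C. Doyle and K. Glover, *Robust and Optimal Control*. Prentice Hall, 1996.

[20] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*. Univ. of California Press, 1958.

[21] F. Avram, "On bilinear forms in Gaussian random variables and Toeplitz matrices," *Probab. Theory Related Fields*, vol. 79, 1988.

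[22] L. V. Truong, S. L. Fong and V. Y. F. Tan, "On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities," arXiv:1512.05088, 2015.

[23] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.

[24] T. Kailath, A. H. Sayed and B. Hassibi, *Linear Estimation*. Prentice Hall, 2000.
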